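\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\bz}{\mathbb Z}
\newcommand{\br}{\mathbb R}
\newcommand{\bt}{\mathbb T}
\newcommand{\bn}{\mathbb N}
\newcommand{\sa}{\mathcal S_A}
\newcommand{\D}{\mathcal D}
\newcommand{\A}{\mathcal A}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Encodings of solenoids with prescribed cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an expansive $d\times d$ integer matrix. The encoding of the solenoid of $A$ by Dutkay, Jorgensen and Picioroaga needs a tiling condition, and along a given cycle it may involve several other cycles. We show that both defects can be removed. If $A^{-1}$ has spectral radius at most $1-\ve$, where $\ve\le1/2$, and $|\det A|\ge\ve^{-\kappa(d)}$, then for every cycle a suitable complete digit set removes them. In particular such a matrix is the base of a number system. For an arbitrary expansive matrix we let a digit depend on finitely many preceding letters, and we determine exactly which periodic words can encode a given finite family of cycles. A single cycle can always be encoded by a single periodic orbit, unless it is $\{0\}$ and $\det(I-A)=\pm1$. Examples show that neither the memory nor a power of $1/\ve$ can be dispensed with.
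\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $A$ be a $d\times d$ integer matrix which is expansive, that is, has all its eigenvalues outside the closed unit disc. Write $B=A^T$ and $N=|\det A|$. A \emph{complete digit set} is a set $\D$ of representatives for $\bz^d/B\bz^d$. It has an attractor $X=\{\sum_{j\ge1}B^{-j}e_j: e_j\in\D\}$, and the \emph{tiling condition} asks that $X$ tile $\br^d$ by $\bz^d$.

A cycle $C$ of length $p$ for the action of $B$ on the torus determines $p$ copies of $\br^d$ in the solenoid $\sa$. Their union $\sa(C)$ carries a super-wavelet representation \cite{BDP}. The main theorem of Dutkay, Jorgensen and Picioroaga \cite[Theorem 6.15]{DJP} starts from a simple cycle of the maps $x\mapsto B^{-1}(x+e)$, $e\in\D$, lying over $C$. It gives a bijection from $\bz^d\times\bz_p$ onto a set $\tilde\Omega_C$ of eventually periodic words. Under the tiling condition, $X\times\tilde\Omega_C$ then encodes $\sa(C)$ and its representation \cite[Corollaries 6.16 and 6.18]{DJP}.

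This leaves two difficulties. For some matrices no digit set satisfies the tiling condition. Also, $\tilde\Omega_C$ can be larger than the set $\Omega_C$ of words that end in the period of the given cycle, since every cycle in $X$ that is congruent to it modulo $\bz^d$ contributes words. We remove both difficulties, in two settings.

\medskip
\noindent{\bf Ordinary digit sets.} Theorem \ref{thordinary} stays within the framework of \cite{DJP}. It provides a constant $\kappa(d)$ with the following property. Suppose that $A^{-1}$ has spectral radius at most $1-\ve$, with $0<\ve\le1/2$, and that $|\det A|\ge\ve^{-\kappa(d)}$. Then for \emph{every} cycle $C$ there is a complete digit set which satisfies the tiling condition, over which $C$ lifts to a simple cycle, and for which $\tilde\Omega_C=\Omega_C$. The bound does not depend on the length of $C$ or on the size of the entries of $A$, and $A$ need not be irreducible or diagonalizable.

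\medskip
\noindent{\bf Digits with finite memory.} Next let the digit attached to a letter depend on a bounded number of preceding letters, the alphabet still having $N$ letters. Here we obtain a complete answer for every expansive matrix. Theorem \ref{thmemory} says that the words encoding a finite family of cycles can be prescribed at will, together with the tiling condition, subject to one necessary condition on periods. In particular $\tilde\Omega_C=\Omega_C$ can be achieved except when $C=\{0\}$ and $\det(I-A)=\pm1$. In that case we find the smallest possible set of words (Corollary \ref{corone}).

\medskip
One would like the second statement to hold without memory. This is false. Example \ref{exsharp} gives, for all $N\ge3$ and $m\ge0$, a matrix with $|\det A|=N$ and $|\det(I-A)|=2$ for which memory $m$ is not enough.

\section{Digit sets and number systems}

The difficulties above lead to the following problem.

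\medskip
\noindent{\bf Question.} Given $A$ and a cycle $C$, can the digits be chosen so that each point of $C$ has only one expansion modulo $\bz^d$?
\medskip

For $C=\{0\}$ this asks whether $B$ is the base of a \emph{number system}: whether there is a complete digit set containing $0$ such that every integer vector is a finite sum $\sum_{i\ge0}B^ie_i$. The condition $\det(I-A)\ne\pm1$ is necessary; see \cite{Vin}. K\'atai \cite{Kat} constructed number systems for algebraic integers with sufficiently large conjugates. The best general spectral criterion that we know is due to Germ\'an and Kov\'acs \cite{GK}: a number system exists if $A^{-1}$ has spectral radius less than $1/2$. For large determinants, Theorem \ref{thordinary} replaces $1/2$ by any number less than $1$, and $\{0\}$ by any cycle. The case $N=2$ is treated in \cite{BH}. Kov\'acs \cite{Kov} showed that block diagonal bases can give number systems even when their blocks do not.

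The tiling condition can already fail for all digit sets. Potiopa found such a matrix, with characteristic polynomial $x^4+x^2+2$; see \cite{LW}. On the other hand, Mihailescu \cite{Mih} proved that every expanding toral endomorphism is measurably isomorphic to a one-sided Bernoulli shift. Her proof is not constructive; see \cite{Leu} for a recent account. Our encodings are continuous and are built from digits. Their tiles form self-affine multi-tiles of the kind studied in \cite{FW}.

Several of our tools are adapted from other fields. Section \ref{secmem} is in the spirit of the marker constructions of Boyle \cite{Boy} and Ashley \cite{Ash} for maps between symbolic systems, and Lemma \ref{lemsep} is a toral form of Krieger's marker lemma \cite{Kri}. The rounding with fixed relative precision in Lemma \ref{lemtrack} is the logarithmic quantization of control theory \cite{EM}.

\section{Definitions and notations}

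We write $\bt^d=\br^d/\bz^d$ additively. For $Z\subset\bt^d$ we denote by $\tilde Z$ its preimage in $\br^d$. The solenoid is
$$\sa=\{(z_n)_{n\ge0}: z_n\in\bt^d,\ Bz_{n+1}=z_n\}.$$
A \emph{cycle} of length $p$ is a set $C$ of distinct points $\theta_j\in\bt^d$, $j\in\bz_p$, with $B\theta_{j+1}=\theta_j$. By \cite[Theorem 4.9]{DJP}, the map
$$\hat i_C(y,j)=(B^{-n}y+\theta_{j+n})_{n\ge0}$$
is a bijection from $\br^d\times\bz_p$ onto the set $\sa(C)$ of sequences in $\sa$ that approach $C$. In Fourier form, the super-wavelet representation acts on $L^2(\br^d\times\bz_p)$ by
\begin{equation}\label{eqrep}
\hat T_kf(y,j)=\exp(2\pi i\,k\cdot(y+\theta_j))f(y,j),\qquad \hat Uf(y,j)=\sqrt N f(By,j-1),
\end{equation}
where $k\in\bz^d$.

\begin{definition}
Let $\A$ be an alphabet of $N$ letters. A \emph{digit system with memory $m$} is a map $c:\A^m\times\A\to\bz^d$ such that $\{c(s,a):a\in\A\}$ is a complete digit set for each $s$. For $\omega\in\A^\bz$ put
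$$s_n=\omega_{n-m}\dots\omega_{n-1},\qquad e_n=c(s_n,\omega_n),\qquad x_n(\omega)=\sum_{j\ge1}B^{-j}e_{n-j}.$$
Thus $(x_n)$ is the only bounded solution of
\begin{equation}\label{eqrec}
x_{n+1}=B^{-1}(x_n+e_n).
\end{equation}
The \emph{tiles} are the sets $X_s=\{x_0(\omega):s_0=s\}$. The \emph{tiling condition} holds if almost every point of $\br^d$ lies in $X_s+k$ for exactly one pair $(s,k)\in\A^m\times\bz^d$.
\end{definition}

For $m=0$ these are the usual digit sets, attractors and tiling condition.

\begin{definition}
An \emph{address} of $z\in\bt^d$ is a word $\dots\omega_{-2}\omega_{-1}$ such that $x_0(\omega)\equiv z$. We identify a periodic address with its periodic extension to $\bz$. The shift is $(\sigma\omega)_n=\omega_{n+1}$. If $Y$ is a shift-invariant set of periodic words, $\Omega_Y$ is the set of $\omega\in\A^{\bn}$ that agree at all large times with some $\eta\in Y$.
\end{definition}

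We will use one observation constantly. Given $s_n$ and $x_n$, the $N$ possible values of $x_{n+1}$ in \eqref{eqrec} represent the $N$ preimages of $x_n$ in $\bt^d$. So \emph{the class of $x_{n+1}$ in $\bt^d$ determines the letter $\omega_n$}.

\section{Encodings of the solenoid}

In this section we reduce the encoding problem to the study of addresses. Fix a digit system. The first proposition extends the division algorithm of \cite{DJP}, by the same argument; no cycle is assumed to be simple.

\begin{proposition}\label{propdiv}
Let $Z$ be a finite union of cycles, and let $Y$ be the set of addresses of its points.
\begin{enumerate}
\item $Y$ is a finite shift-invariant set of periodic words.
\item Let $s_0=s\in\A^m$ and $t_0=t\in\tilde Z$. There is a unique word $\omega=\mathfrak e_s(t)\in\A^\bn$ for which the sequence $t_{n+1}=B^{-1}(t_n+e_n)$ stays in $\tilde Z$.
\item The map $\mathfrak e_s$ is a bijection from $\tilde Z$ onto $\Omega_Y$. If $\omega$ eventually agrees with $\eta\in Y$, then for all large $n$
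\begin{equation}\label{eqdecode}
\mathfrak e_s^{-1}(\omega)=B^nx_n(\eta)-\sum_{i<n}B^ie_i\equiv x_0(\eta)\pmod{\bz^d}.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Each point of $Z$ has exactly one preimage in $Z$. This gives (2), and it defines a map $(s_n,t_n)\mapsto(s_{n+1},t_{n+1})$ of $\A^m\times\tilde Z$ to itself. In a suitable norm $B^{-1}$ is a contraction, and $\tilde Z$ is discrete. Hence every orbit of this map enters a fixed finite set and is eventually periodic.

An address gives a backward orbit $(s_n,x_n)_{n\le0}$. It is bounded, so some pair recurs at arbitrarily early times, and the whole orbit is periodic. Conversely, a periodic orbit is a bounded solution of \eqref{eqrec}, so its word is an address. This proves (1) and shows that $\mathfrak e_s$ maps into $\Omega_Y$.

If $\mathfrak e_s(t)=\omega$ eventually agrees with $\eta$, then $t_n-x_n(\eta)\to0$. Both sequences are bounded and lie in $\tilde Z$, so they eventually coincide. Solving backwards gives \eqref{eqdecode}. Conversely, given $\omega\in\Omega_Y$, set $t_n=x_n(\eta)$ for large $n$ and solve backwards. The resulting sequence lies in $\tilde Z$, so $\omega=\mathfrak e_s(t_0)$.
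\end{proof}

The shift carries the addresses of $\theta_j$ bijectively to those of $\theta_{j+1}$. So if one point of a cycle has a single address, then all its points do.

\begin{lemma}\label{lemtile}
Every point of $\bt^d$ has an address. If some point has only one, then almost every point has only one, and the tiling condition holds.
\end{lemma}

\begin{proof}
Given $y\in\bt^d$, start at time $-n$ with any $s_{-n}$ and with the lift of $B^ny$ in $[0,1)^d$. Choose the letters successively so that $x_{-i}\equiv B^iy$ for $0\le i<n$. A limit of these words as $n\to\infty$ is an address of $y$.

Suppose $z$ has the single address $\eta$. By compactness, $z$ has a neighborhood $U$ such that every address $\omega$ of a point of $U$ has the same $s_0$ as $\eta$ and satisfies $\|x_0(\omega)-x_0(\eta)\|_\infty<1/2$. If $B^ny\in U$, any two addresses of $y$ therefore have the same pair $(s_{-n},x_{-n})$. They then have the same letters from time $-n$ on. Since $B$ is ergodic, almost every $y$ visits $U$ infinitely often, and so has one address. Finally, distinct pairs $(s,k)$ with $y\in X_s+k$ give distinct addresses.
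\end{proof}

Let $\mathcal X=\{(s,x):x\in X_s\}$. For $(s,x,\omega)\in\mathcal X\times\A^\bn$, run \eqref{eqrec} from $(s_0,x_0)=(s,x)$ and define
$$\mathfrak d(s,x,\omega)=(x_n\bmod\bz^d)_{n\ge0}\in\sa,\qquad \rho(s,x,\omega)=(s_1,x_1,\omega_1\omega_2\dots).$$

\begin{corollary}\label{correp}
Assume the tiling condition. Let $C$ be a cycle and $Y$ the set of addresses of its points. Give $\mathcal X\times\Omega_Y$ the product of Lebesgue and counting measures. Then $\hat i_C^{-1}\circ\mathfrak d$ is an isomorphism of measure spaces from $\mathcal X\times\Omega_Y$ onto $\br^d\times\bz_p$. It carries the operators
$$\breve T_kf=\exp(2\pi i\,k\cdot x)f,\qquad \breve Uf=\sqrt N\,f\circ\rho^{-1}$$
to those in \eqref{eqrep}.
\end{corollary}

\begin{proof}
Let $t=\mathfrak e_s^{-1}(\omega)\in\theta_j+\bz^d$. Then $x_n=t_n+B^{-n}(x-t)$, so $\mathfrak d(s,x,\omega)=\hat i_C(x-t,j)$. For each $j$ the sets $X_s-t$ tile $\br^d$, which proves the first assertion. In the coordinates $(y,j)=(x-t,j)$ we have $x\equiv y+\theta_j$, and $\rho$ becomes $(y,j)\mapsto(B^{-1}y,j+1)$.
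\end{proof}

For $m=0$ the set $\Omega_Y$ is the set $\tilde\Omega_C$ of \cite{DJP}. If $\theta_0$ has a single address, then $X\cap\tilde C$ is one simple cycle, $\tilde\Omega_C=\Omega_C$, and the tiling condition is automatic.

\section{Encodings with prescribed cycles}\label{secmem}

We now determine which sets $Y$ can occur. The construction watches for a long stretch of an unwanted periodic word. Such a stretch reveals the exact value of $x_n$, and one correction of the digit then sends $x_n$ to a wanted cycle.

\begin{theorem}\label{thmemory}
Let $A$ be any expansive integer matrix and $Z\subset\bt^d$ a nonempty finite union of cycles. Let $Y\subset\A^\bz$ be finite and shift-invariant, and let $\phi:Y\to Z$ be onto, with $B\phi(\sigma\eta)=\phi(\eta)$. The following are equivalent.
\begin{enumerate}
\item There is a digit system with finite memory, satisfying the tiling condition, in which the addresses of each $z\in Z$ are exactly the words in $\phi^{-1}(z)$.
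\item Whenever some word outside $Y$ has least period $n$, there is a point $z\in\bt^d\setminus Z$ with $B^nz=z$.
\end{enumerate}
In (1), all the sets $c(s,\A)$ can be taken to be translates of any given complete digit set.
\end{theorem}

\begin{proof}
If (1) holds and $\omega\notin Y$ has period $n$, then $z=x_0(\omega)\bmod\bz^d$ is as required in (2). Now assume (2), and identify $\A$ with the given digit set.

\emph{Step 1: the tiling condition.} The number $|\det(B^q-I)|$ of points fixed by $B^q$ grows like $N^q$. Choose a prime $q$, larger than all periods in $Y$ and $Z$, for which there are two cycles $C_1,C_2$ of length $q$. Add $C_1$ to $Z$, add one shift orbit of length $q$ to $Y$, and extend $\phi$ by an equivariant bijection between them. Condition (2) persists, because a point of $C_2$ can replace a point of $C_1$. Once the enlarged data are realized, the points of $C_1$ have one address each, and Lemma \ref{lemtile} applies. So we may ignore the tiling condition.

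\emph{Step 2: realizing the words of $Y$.} Choose $m_0$ so that the blocks $\eta_{-m_0}\dots\eta_{-1}$, $\eta\in Y$, are distinct. Lift $\phi$ to $\tilde\phi:Y\to\br^d$. If $s$ is the block of $\eta\in Y$, put
$$c^0(s,a)=a+B\tilde\phi(\sigma\eta)-\tilde\phi(\eta)-\eta_0.$$
For all other $s$ put $c^0(s,a)=a$. A superscript $0$ will refer to this system. The sequence $\tilde\phi(\sigma^n\eta)$ solves \eqref{eqrec}, so $x^0_0(\eta)=\tilde\phi(\eta)$.

Let $Y'$ be the set of the other $c^0$-addresses of points of $Z$. It is finite and shift-invariant, and we may assume that it is nonempty. Choose $k\ge\max(m_0,1)$ so that the blocks $\eta_{-k}\dots\eta_{-1}$, $\eta\in Y\cup Y'$, are distinct.

\emph{Step 3: two corrections.} By (2) there is a map $\psi:Y'\to\bt^d\setminus Z$ with $B\psi(\sigma\eta)=\psi(\eta)$. Lift it to $\tilde\psi$, and for $\eta\in Y'$ put
$$h(\eta)=B\tilde\psi(\sigma\eta)-\tilde\psi(\eta)-e^0_0(\eta)\in\bz^d.$$
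Next, for $\eta\in Y'$, choose a letter $b\ne\eta_0$ and a word $\zeta\in Y$ with $\phi(\zeta)\equiv x_0^0(\eta)$. Let $s=\eta_{-m_0}\dots\eta_{-1}$. By Proposition \ref{propdiv} there is $t\equiv\phi(\zeta)$ with $\mathfrak e^0_s(t)=b\zeta_1\zeta_2\dots$. Put
$$g(\eta)=t-x_0^0(\eta)\in\bz^d.$$

For $\omega\in\A^\bz$, let $r_n$ be the supremum of the $r$ such that $\omega_{n-r}\dots\omega_{n-1}=\eta_{-r}\dots\eta_{-1}$ for some $\eta\in Y'$. Always $r_{n+1}\le r_n+1$. When $r_n\ge k$ the matching word $\eta$ is unique, and
\begin{equation}\label{eqrun}
r_{n+1}=r_n+1\ \text{ if }\omega_n=\eta_0,\qquad r_{n+1}\le k\ \text{ if }\omega_n\ne\eta_0.
\end{equation}
For an integer $m\ge2k$, define a system $c$ with memory $m+1$ by
$$e_n=e_n^0+\begin{cases}0,&r_n<m,\\ g(\eta),&r_n=m,\\ h(\eta),&r_n>m.\end{cases}$$
The vectors $x_n$ and $x_n^0$ have norm at most some $R$ independent of $m$. Fix $m$ so large that $2R\|B^{k-m}\|$ is less than the minimal distance in $\tilde Z$.

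\emph{Step 4: the addresses of $Z$.} Along a word of $Y$ we have $r_n<k$, so its digits are unchanged. Conversely, let $\omega$ be a $c$-address of a point of $Z$. It is periodic, and all $x_n$ lie in $\tilde Z$.

Suppose $r_n=m$ for some $n$, say $n=0$, with matching word $\eta$. By \eqref{eqrun}, $r_{-i}=m-i$ for $0\le i\le m-k$. So the last $m-k$ digits are the $c^0$-digits of $\eta$, and the choice of $m$ forces $x_0=x_0^0(\eta)$. Adding $g(\eta)$ to $e_0$ amounts to replacing $x_0$ by $t$. Hence $\omega_0=b$, and $\omega_n=\zeta_n$ for $n\ge1$ as long as no further correction occurs. But $r_1\le k$, so $r_n<2k$ for $1\le n\le k$. After that the last $k$ letters come from $\zeta$, so $r_n<k$. By induction $r_n<m$ for all $n\ge1$. This contradicts periodicity.

So $r_n\neq m$ for all $n$. Since $(r_n)$ is periodic and rises by at most one at each step, it stays on one side of $m$. If it stays above, \eqref{eqrun} forces $r_n=\infty$, so $\omega\in Y'$. Then $x_0=\tilde\psi(\omega)\notin\tilde Z$ by the definition of $h$, a contradiction. If it stays below, then $\omega$ is a $c^0$-address of a point of $Z$ and is not in $Y'$. Thus $\omega\in Y$.
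\end{proof}

\begin{corollary}\label{corone}
Let $A$ be expansive, and let $C$ be a cycle of length $p$.
\begin{enumerate}
\item Suppose $C\ne\{0\}$ or $|\det(I-A)|>1$. Let $Y$ be the shift orbit of any word of least period $p$. Then some digit system with finite memory satisfies the tiling condition and has $Y$ as the set of addresses of $C$. So $\mathcal X\times\Omega_Y$ encodes $\sa(C)$ and its representation, as in Corollary \ref{correp}.
\item Suppose $|\det(I-A)|=1$. Let $Y_0$ be the finite set of periodic words whose least period $n$ satisfies $|\det(I-A^n)|=1$. In every digit system these words are addresses of $0$. In some system satisfying the tiling condition they are the only ones.
\item For a suitable digit system, $\omega\mapsto(x_n(\omega))_{n\ge0}$ is a continuous map of the full shift $\A^\bz$ onto $\sa$ which is one-to-one over a set of full Haar measure.
\end{enumerate}
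\end{corollary}

\begin{proof}
The map $B^n$ has $|\det(I-A^n)|$ fixed points. In (1) there is thus a fixed point of $B$ outside $C$, and it verifies condition (2) of the theorem for all $n$. Part (2) follows from the theorem in the same way. For (3), apply (1) to any nonzero cycle and use Lemma \ref{lemtile}. The address of $z_0$ supplies the past of $\omega$, and $z_1,z_2,\dots$ then determine its future.
\end{proof}

For example, Potiopa's matrix has $\det(I-A)=4$. So part (1) applies to all its cycles, although no ordinary digit set for it satisfies the tiling condition.

\section{Encodings by ordinary digit sets}

We return to memory zero. When $N$ is large, the residue classes modulo $B\bz^d$ have room to hold the state of a finite automaton, so that an ordinary digit set can imitate a system with memory.

\begin{theorem}\label{thordinary}
For every $d$ there is a constant $\kappa=\kappa(d)$ with the following property. Let $0<\ve\le1/2$, and let $A$ be an expansive $d\times d$ integer matrix such that $A^{-1}$ has spectral radius at most $1-\ve$ and $|\det A|\ge\ve^{-\kappa}$. Then for every cycle $C$ there is a complete digit set $\D$ for which each point of $C$ has exactly one address. Consequently $(A,\D)$ satisfies the tiling condition, $X\cap\tilde C$ is a single simple cycle, and $\tilde\Omega_C=\Omega_C$.
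\end{theorem}

The proof occupies the next three subsections. Implied constants depend only on $d$.

\subsection{Automata that track a cycle}

We consider pairs $(L,B)$, where $L$ is a lattice in a real vector space $V$ of dimension at most $d$, $BL\subset L$, and $M=B^{-1}$ has spectral radius at most $1-\ve$. The pair is a \emph{layer} if the characteristic polynomial of $B$ is irreducible over $\mathbb Q$. In the lemmas, $N$ denotes $|\det B|$ for the layer in question. An \emph{orbit} is a periodic sequence $\theta=(\theta_n)_{n\in\bz}$ in $V/L$ with $B\theta_{n+1}=\theta_n$.

\begin{definition}
An \emph{automaton} consists of a finite set $S$ of states, a complete digit set $\D_s$ for each $s\in S$, and a next state $\nu(s,e)\in S$ for each $e\in\D_s$. A \emph{path} over $\theta$ is a sequence of pairs $(s_n,y_n)$ with $y_n\in\theta_n+L$ and
$$y_{n+1}=M(y_n+e_n),\qquad e_n\in\D_{s_n},\qquad s_{n+1}=\nu(s_n,e_n).$$
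A \emph{full path} is a bounded path indexed by $\bz$. The automaton \emph{resolves} $\theta$ if there is exactly one full path.
\end{definition}

As in Proposition \ref{propdiv}, each pair determines the later ones, and full paths exist. Translation by the period of $\theta$ preserves the set of full paths. Hence $\theta$ is resolved as soon as all full paths agree at one given time, and the full path is then periodic. A digit set is an automaton with one state. It resolves $\theta$ exactly when $\theta_0$ has one address.

\begin{lemma}\label{lemnorm}
For every layer there are a Euclidean norm on $V$ and a nonzero linear form $\ell$, integral on $L$, such that:
\begin{enumerate}
\item $|Mx|\le(1-\ve)|x|$ and $|Bx|\le N|x|$;
\item $L$ has covering radius $1$, and its nonzero vectors have norm at least $N^{-d}$;
\item $|\ell(Mx)|\le\beta|x|$, where $\beta=O(N^{-1/d})$.
\end{enumerate}
\end{lemma}

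\begin{proof}
The eigenvalues of $B$ are distinct, so $B$ is normal for some Euclidean norm $|\cdot|_0$. It is normal for each of the norms $|x|_j=|B^jx|_0$, and all of these satisfy (1).

Let $\mu_j$ be the minimum of the dual lattice for the norm dual to $|\cdot|_j$. By Minkowski's theorem, $N^{j/d}\mu_j$ is bounded for $j\ge0$. Hence $\mu_{j+1}\le2N^{-1/d}\mu_j$ for some $j$. Take $\ell$ attaining $\mu_{j+1}$. Then $|\ell(Mx)|\le2N^{-1/d}\mu_j|x|_j$. Rescale $|\cdot|_j$ so that the covering radius is $1$. By the transference theorem \cite{Ban}, the product of the covering radius and the dual minimum is at most $d/2$. This gives (3).

Finally, if $0\ne w\in L$, then $w,Bw,\dots,B^{d-1}w$ span $V$, by irreducibility. So $1\le\frac12\sum_{i<d}|B^iw|\le N^d|w|$.
\end{proof}

We use this norm on every layer. By (2), every class in $L/BL$ contains a vector $e$ with $|Me|\le1$.

\begin{lemma}\label{lemsep}
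Let $\theta$ be an orbit in a layer, let $Q\ge1$, and put $\gamma=\ve N^{-d-3Q-4}$. After a shift of the index, every $\theta_q$ with $|q|\le Q$ either equals $\theta_0$ or is at distance at least $\gamma$ from it.
\end{lemma}

\begin{proof}
Let $\mathcal P\subset V/L$ be the set of points of period at most $Q$. If $w\in V$ represents the difference of two distinct points of periods $q,q'\le Q$, then $(B^q-I)(B^{q'}-I)w$ is a nonzero vector of $L$. So distinct points of $\mathcal P$ are at distance at least $\gamma_0=N^{-d-2Q-2}$. This settles the case $\theta_0\in\mathcal P$.

Otherwise we claim that some $\theta_n$ is at distance at least $\gamma_1=\gamma_0/N^2$ from $\mathcal P$. If not, write $\theta_n=z_n+w_n$ with $z_n\in\mathcal P$ and $|w_n|<\gamma_1$. The vector $Bw_{n+1}-w_n$ has norm less than $\gamma_0$ and represents $z_n-Bz_{n+1}$. Hence it lies in $L$, and so it vanishes. Thus $w_n=M^iw_{n-i}$ for all $i$, which gives $w_n=0$, a contradiction.

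Shift this point to index $0$, and let $1\le q\le Q$. If $w$ represents $\theta_{-q}-\theta_0$, then $\theta_0-(B^q-I)^{-1}w\in\mathcal P$. Since $\|(B^q-I)^{-1}\|\le1/\ve$, we get $\dist(\theta_{-q},\theta_0)\ge\ve\gamma_1$. Applying $B^q$ gives $\dist(\theta_0,\theta_q)\ge N^{-q}\ve\gamma_1\ge\gamma$.
\end{proof}

The state of the next automaton is a rounded estimate of $y_n$.

\begin{lemma}\label{lemtrack}
Let $\theta$ be an orbit in a layer, and let $Q\ge16\ve^{-2}$ be an integer. There are an integer $T$ and an automaton with $S\subset V$ such that $T$ and $|S|$ are at most $(Q\log N)^{O(1)}$, all digits satisfy $|Me|\le3$, and the following holds after a shift of the index.

All paths on $[-T,Q]$ with $|y_{-T}|\le5/\ve$ coincide on $[0,Q]$, and there $s_n=y_n$. In particular the automaton resolves $\theta$.
\end{lemma}

\begin{proof}
Shift the index as in Lemma \ref{lemsep}, and put $\delta=\ve\gamma/5$. Let $T\ge Q$ be the least integer with $6(1-\ve/2)^{T-Q}\le\delta$. Let $P=\{\theta_n:-T\le n\le Q\}$.

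For each radius $\tau=2^{-i}$ in $[\ve\delta/4,1]$, choose an $(\ve\tau/4)$-net with $O(\ve^{-d})$ points in the ball $|w|\le\tau$. Consider the points of $P$ and their translates by all these nets. Let $S$ contain one representative, of norm at most $1$, for each of the resulting points of $V/L$. Since $\log(1/\delta)=O(Q\log N)$ and $1/\ve\le Q$, the bounds on $T$ and $|S|$ hold.

Define a map $\pi:V\to S+L$, commuting with translations by $L$, by two rules.
\begin{itemize}
\item[(a)] If $u$ is within $\delta$ of $\theta_0+L$, then $\pi(u)$ is the nearest point of $\theta_0+L$.
\item[(b)] Otherwise let $t=\dist(u,P+L)\le1$. If $t<\ve\delta/4$, then $\pi(u)$ is a nearest point of $P+L$. If $t\ge\ve\delta/4$, then $\pi(u)$ is a point of $S+L$ within $\ve t/2$ of $u$; the net with $t\le\tau<2t$ supplies one.
\end{itemize}
Set
$$\D_s=\{e\in L:\pi(M(s+e))\in S\},\qquad \nu(s,e)=\pi(M(s+e)).$$
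Adding $Bk$ to $e$ adds $k$ to $\pi(M(s+e))$, so $\D_s$ is a complete digit set. Since $|\pi(u)-u|\le1$, its elements satisfy $|Me|\le3$.

Consider a path as in the statement. Put $r_n=|y_n-s_n|$ and $u_n=M(s_n+e_n)$. Then $|y_{n+1}-u_n|\le(1-\ve)r_n$, and $y_{n+1}\in P+L$. So if rule (b) applies to $u_n$, we have $t\le(1-\ve)r_n$ and
\begin{equation}\label{eqerr}
r_{n+1}\le(1-\ve/2)r_n+\ve\delta/4.
\end{equation}
If rule (a) applies, then $r_{n+1}\le(1-\ve)r_n+\delta$. As $r_{-T}\le6/\ve$, the choice of $T$ gives
$$r_n\le3\delta/\ve<\gamma\qquad(-Q\le n\le Q).$$

Suppose rule (a) applies at a time $n$ with $-Q\le n<Q$. Then $\dist(\theta_{n+1},\theta_0)\le r_{n+1}<\gamma$, so $\theta_{n+1}=\theta_0$. Hence $y_{n+1}-s_{n+1}$ is a vector of $L$ of norm less than $N^{-d}$, and $r_{n+1}=0$. Thus \eqref{eqerr} holds throughout this range. Therefore
$$r_{-1}\le(1-\ve/2)^{Q-1}\,3\delta/\ve+\delta/2\le\delta,$$
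because $(1-\ve/2)^{Q-1}\le\exp(-7/\ve)\le\ve/7$. So rule (a) applies at time $-1$, and $r_0=0$. If $r_n=0$ and $0\le n<Q$, then $u_n=y_{n+1}\in P+L$, and either rule gives $r_{n+1}=0$. Thus on $[0,Q]$ both $y_n$ and $s_n$ equal the representative of $\theta_n$ in $S$.

Full paths satisfy $|y_n|\le3/\ve$, so they all agree at time $0$.
\end{proof}

\subsection{Storing the state in the residue class}

Suppose $(L,B)$ has a layer as a quotient, possibly itself. Pull back the norm and the form $\ell$ of that layer to $V$, so that $|\cdot|$ becomes a seminorm. Let $\beta$ be as in Lemma \ref{lemnorm}.

\begin{lemma}\label{lemstore}
Take an automaton for $(L,B)$ whose digits satisfy $|Me|\le3$. Let $\theta$ be an orbit, and let $J\subset\bz$ be such that $\ell(\theta_{n+1})\in\br/\bz$ takes at most $K$ values for $n\in J$. Assume
\begin{equation}\label{eqroom}
22\,|S|\,K^2\beta<\ve.
\end{equation}
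Then there are a complete digit set $\D$ and vectors $v_s\in L$ such that every full path of $\D$ over $\theta$ has the form
$$x_n=y_n+v_{s_n},\qquad s_n\in S,\quad |y_n|\le5/\ve.$$
Moreover, for $n\in J$ the passage from $(s_n,y_n)$ to $(s_{n+1},y_{n+1})$ is a step of the automaton, and $s_n$ is a fixed function of the digit of $\D$ used at time $n$.
\end{lemma}

\begin{proof}
Any $\alpha\in\br/\bz$ is within $\beta$ of $\ell(Mv)$ for some $v\in L$ with $|Mv|\le1$. Indeed, solve $\ell(Mx)=\alpha$, move $x$ to a point of $L$ at distance at most $1$, and reduce modulo $BL$.

Let $I\subset\br/\bz$ be the union of the closed arcs of radius $5\beta/\ve$ about the points $\ell(\theta_{n+1})$, $n\in J$. The $\beta$-neighborhood of $I-I$ has measure at most $22K^2\beta/\ve$. By \eqref{eqroom} we can therefore choose, one after another, vectors $v_s\in L$ with $|Mv_s|\le1$ for which the sets $I-\ell(Mv_s)$ are pairwise disjoint.

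For $a\in L/BL$, the number $\ell(Ma)$ is defined modulo $1$. Let $s(a)$ be the state with $\ell(Ma)\in I-\ell(Mv_{s(a)})$ if there is one, and any state otherwise. Let $e(a)$ be the digit of $\D_{s(a)}$ in the class $a+v_{s(a)}$, and put $s'(a)=\nu(s(a),e(a))$. Define
$$\D=\{e(a)-v_{s(a)}+Bv_{s'(a)}:a\in L/BL\}.$$
The digit indexed by $a$ lies in the class $a$, so $\D$ is complete.

Let $(x_n)$ be a full path whose digit at time $n$ has class $a_n$. Put $s_n=s'(a_{n-1})$ and $y_n=x_n-v_{s_n}$. Then
\begin{equation}\label{eqstore}
y_{n+1}=M\bigl(y_n+v_{s_n}-v_{s(a_n)}+e(a_n)\bigr).
\end{equation}
So $|y_{n+1}|\le(1-\ve)|y_n|+5$, and boundedness gives $|y_n|\le5/\ve$. For $n\in J$ we get
$$\ell(Ma_n)=\ell(\theta_{n+1})-\ell(My_n)-\ell(Mv_{s_n})\in I-\ell(Mv_{s_n}).$$
Hence $s(a_n)=s_n$, and \eqref{eqstore} is a step of the automaton.
\end{proof}

\begin{corollary}\label{corlayer}
There is $\kappa_1=\kappa_1(d)$ with the following property. If $Q\ge16\ve^{-2}$ is an integer and a layer has $N\ge Q^{\kappa_1}$, then each orbit in it is resolved by a complete digit set. If the orbit has least period at least $Q$, this set can be chosen so that the full path uses distinct digits at $Q$ consecutive times.
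\end{corollary}

\begin{proof}
Apply Lemma \ref{lemstore} to the automaton of Lemma \ref{lemtrack}, with $J=[-T,Q-1]$ and $K=T+Q$. Condition \eqref{eqroom} follows from an inequality of the form $(Q\log N)^{O(1)}<N^{1/d}$, which holds if $\kappa_1$ is large. All full paths then have the same $x_0=y_0+v_{s_0}$. For $0\le n<Q$ the digit used at time $n$ determines $s_n$, and hence $\theta_n$.
\end{proof}

\subsection{Reducible matrices}

A layer with small determinant has no room for an automaton. We handle it by letting its digit set vary with time.

\begin{lemma}\label{lemclock}
Let $\theta$ be an orbit in a layer. For every $Q$ above a bound $(N/\ve)^{O(1)}$, there are complete digit sets $\D_0,\dots,\D_{Q-1}$, with $|Me|\le5/\ve$ for all their digits, with the following property. All sequences $y_0,\dots,y_Q$ such that
$$y_n\in\theta_n+L,\qquad |y_0|\le5/\ve^2,\qquad By_{n+1}-y_n\in\D_n$$
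have the same last term.
\end{lemma}

\begin{proof}
By Lemma \ref{lemnorm}(2) there are $(N/\ve)^{O(1)}$ possible values of $y_0$. The bound on the digits keeps all the sequences in the ball of radius $5/\ve^2$. Fix a complete digit set $\D_*$ with $|Me|\le1$, and let $m$ be the least integer with $(1-\ve)^m\,5/\ve^2<N^{-d}$.

Use $\D_*$ for $m$ steps. All sequences are then in the ball of radius $2/\ve$, and they stay there while $\D_*$ is used. Suppose two of them are still distinct, and continue with $\D_*$. They cannot use the same digits for $m$ more steps, since their difference would become a nonzero vector of $L$ of norm less than $N^{-d}$. Consider the first step at which they would use different digits $e,e'$, leading to points $y,y'$. At this step replace $e'$ by $e'+B(y-y')$. The digit set remains complete, the new digit obeys the bound since $1+4/\ve\le5/\ve$, and the two sequences merge.

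So in at most $2m$ steps we reduce the number of distinct sequences. Repeat until one is left, and use $\D_*$ for the remaining times.
\end{proof}

We also need to pass from a quotient to the whole lattice. Let $L'\subset L$ be a $B$-invariant primitive sublattice spanning $V'$. Suppose an automaton for $\bar L=L/L'$ resolves the image of $\theta$. Lift each of its digits $\bar e$ to some $\hat e\in L$, and along its full path put $\hat y_n=\sum_{j\ge1}M^j\hat e_{n-j}$. This sequence is periodic and projects to the full path. Therefore
$$\theta_n'=\theta_n-\hat y_n$$
is an orbit in $V'/L'$.

If $\bar e$ runs over a complete digit set for $\bar L$ and, for each $\bar e$, the vector $e'$ runs over a complete digit set for $L'$, then the sums $\hat e+e'$ form a complete digit set for $L$. A full path using such digits projects to the unique full path for $\bar L$. It thus has the form
\begin{equation}\label{eqext}
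y_n=\hat y_n+y'_n,\qquad y_n'\in\theta_n'+L',\qquad y'_{n+1}=M(y'_n+e'_n),
\end{equation}
with $(y_n')$ bounded. In particular, if a second automaton resolves $\theta'$, the product of the two automata resolves $\theta$.

\begin{proof}[Proof of Theorem \ref{thordinary}]
Choose a chain $0=L_0\subset L_1\subset\dots\subset L_r=\bz^d$ of $B$-invariant primitive sublattices whose successive quotients are layers. For any irreducible factor $f$ of the characteristic polynomial, $f(B)$ is not onto $\mathbb Q^d$, so $\mathbb Q^d$ has a simple quotient belonging to $f$. We may therefore arrange that the top layer $L_r/L_{r-1}$ has the largest determinant $N_*$ in absolute value. Then $N_*\ge|\det A|^{1/d}$.

Put $Q_0=\lceil16\ve^{-2}\rceil$ and $N_1=Q_0^{\kappa_1}$. Choose an integer $Q_1\ge Q_0$, of size $\ve^{-O(1)}$, such that Lemma \ref{lemclock} applies with $Q=Q_1$ to every layer with $N<N_1$. Let $\theta$ be the orbit given by $C$, and let $\bar p$ be the least period of its image in the top layer.

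\emph{Case 1: $\bar p<Q_1$.} Apply Lemma \ref{lemtrack} with $Q=Q_0$ to the layers in turn, from the top down, and form the product automaton as in \eqref{eqext}. It resolves $\theta$ and has $(Q_0\log N_*)^{O(1)}$ states. Its digits satisfy $|Me|\le3$ in the seminorm of the top layer.

The numbers $\ell(\theta_n)$ take fewer than $Q_1$ values in all. So we may apply Lemma \ref{lemstore} with $J=\bz$ and $K=Q_1$. Since $\beta=O(N_*^{-1/d})$, condition \eqref{eqroom} holds when $\kappa$ is large enough. Every full path of the resulting digit set is $y_n+v_{s_n}$, where $(s_n,y_n)$ is the unique full path of the automaton. So this digit set resolves $\theta$.

\emph{Case 2: $\bar p\ge Q_1$.} For $\kappa$ large enough we have $N_*\ge Q_1^{\kappa_1}$. Corollary \ref{corlayer} gives a digit set that resolves the top orbit. After a shift of the index, its full path uses distinct digits $a_0,\dots,a_{Q_1-1}$ at times $0,\dots,Q_1-1$.

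We descend through the layers, keeping at each stage a complete digit set that resolves the image of $\theta$. Let $\theta'$ be the orbit induced in the next layer. If that layer has $N\ge N_1$, Corollary \ref{corlayer} gives a digit set resolving $\theta'$, and we take the product.

If it has $N<N_1$, apply Lemma \ref{lemclock} to $\theta'$ with $Q=Q_1$. Attach the set $\D_n$ to each digit $\bar e$ whose image in the top layer is $a_n$, and attach $\D_0$ to all other $\bar e$. In \eqref{eqext}, every bounded solution satisfies $|y'_0|\le5/\ve^2$ and uses $\D_n$ at time $n$ for $0\le n<Q_1$. Hence all full paths agree at time $Q_1$, and the new digit set resolves the orbit.

In both cases $\theta_0$ has one address. The other assertions follow from Proposition \ref{propdiv} and Lemma \ref{lemtile}.
\end{proof}

\begin{corollary}
Under the hypotheses of Theorem \ref{thordinary}, both $A$ and $A^T$ are bases of number systems. In particular, for fixed $d$ and $\ve$, the matrices whose inverses have spectral radius at most $1-\ve$ and which are not bases have only finitely many characteristic polynomials.
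\end{corollary}

\begin{proof}
Take $C=\{0\}$. Its only address is a constant word $\dots aaa$, and $(B-I)^{-1}a\in\bz^d$. Replacing $\D$ by $\D-a$ subtracts this integer vector from every $x_0(\omega)$. Now $0\in\D$, and the zero word is the only address of $0$. By \eqref{eqdecode}, every $t\in\bz^d$ has a unique finite expansion $-t=\sum_i B^ie_i$. The hypotheses are symmetric in $A$ and $A^T$. Finally, a bound on $|\det A|$ bounds all the eigenvalues.
\end{proof}

\subsection{Limits of the results}

The following family satisfies the hypothesis of Corollary \ref{corone}(1) for every cycle, but needs a long memory.

\begin{example}\label{exsharp}
Let $N\ge3$, $m\ge0$ and $n=2m+3$. Let $A$ be any integer matrix with characteristic polynomial
$$f(x)=(x^n-1)(x+N-1)-(x+1).$$
We claim that $A$ is expansive, that $|\det A|=N$ and $|\det(I-A)|=2$, and that in every digit system with memory at most $m$ both fixed points have more than one address.

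We have $f(0)=-N$ and $f(1)=-2$. For $|x|\le1$ write
$$-\frac{f(x)}{x+N-1}=(1-x^n)+\frac{x+1}{x+N-1}.$$
Both terms have nonnegative real part. The real part of the second vanishes only at $x=-1$, where the first term equals $2$. So $A$ is expansive. As $n$ is odd,
$$|\det(I-A^n)|=\prod_{\zeta^n=1}|1+\zeta|=2.$$
Thus $G=\bz^d/(B^n-I)\bz^d$ has two elements, and $B$ acts on it as the identity. A word of period $n$ satisfies $(B^n-I)x_0=\sum_{i<n}B^ie_i$. So $x_0\bmod\bz^d$ depends only on the class of $\sum_{i<n}e_i$ in $G$.

Each fixed point has an address, and if it had only one, this would be a constant word $\dots aaa$. Take a letter $b\ne a$, and consider the word of period $n$ which has $b$ at positions $0$ and $m+1$ and $a$ at the other positions. No block of length $m+1$ contains two letters $b$, and every block containing one occurs exactly twice in a period. The sum of its digits is therefore $n\,c(a^m,a)$ in $G$, as for the constant word. So it is a second address of the same point.
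\end{example}

\begin{remark}
For $m=0$ the polynomial is $x^4+(N-1)x^3-2x-N$. The root near a cube root of unity $\zeta$ has modulus $1+\operatorname{Re}(1+\zeta)/(3N)+O(N^{-2})$, and the fourth root is $-N+O(1)$. So $A^{-1}$ has spectral radius $1-1/(6N)+O(N^{-2})$. Hence $\kappa(4)\ge1$ in Theorem \ref{thordinary}, even if the theorem is restricted to matrices with $\det(I-A)\ne\pm1$. The polynomial dependence on $1/\ve$ is thus of the right kind.

We have not determined the best exponent $\kappa(d)$. Nor do we characterize, among the matrices with $|\det A|<\ve^{-\kappa(d)}$, those for which memory zero suffices.
\end{remark}

\begin{thebibliography}{BDP05}

\bibitem[Ash90]{Ash} J. Ashley, \emph{Bounded-to-1 factors of an aperiodic shift of finite type are 1-to-1 almost everywhere factors also}, Ergodic Theory Dynam. Systems 10 (1990), 615--625.

\bibitem[Ban93]{Ban} W. Banaszczyk, \emph{New bounds in some transference theorems in the geometry of numbers}, Math. Ann. 296 (1993), 625--635.

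\bibitem[BH06]{BH} A. Barb\'e and F. von Haeseler, \emph{Binary number systems for $\bz^k$}, J. Number Theory 117 (2006), 14--30.

\bibitem[BDP05]{BDP} S. Bildea, D. E. Dutkay and G. Picioroaga, \emph{MRA super-wavelets}, New York J. Math. 11 (2005), 1--19.

\bibitem[Boy83]{Boy} M. Boyle, \emph{Lower entropy factors of sofic systems}, Ergodic Theory Dynam. Systems 3 (1983), 541--557.

\bibitem[DJP07]{DJP} D. E. Dutkay, P. E. T. Jorgensen and G. Picioroaga, \emph{Unitary representations of wavelet groups and encoding of iterated function systems in solenoids}, arXiv:0706.1483.

\bibitem[EM01]{EM} N. Elia and S. K. Mitter, \emph{Stabilization of linear systems with limited information}, IEEE Trans. Automat. Control 46 (2001), 1384--1400.

\bibitem[FW99]{FW} T. Flaherty and Y. Wang, \emph{Haar-type multiwavelet bases and self-affine multi-tiles}, Asian J. Math. 3 (1999), 387--400.

\bibitem[GK07]{GK} L. Germ\'an and A. Kov\'acs, \emph{On number system constructions}, Acta Math. Hungar. 115 (2007), 155--167.

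\bibitem[K\'at99]{Kat} I. K\'atai, \emph{Construction of number systems in algebraic number fields}, Ann. Univ. Sci. Budapest. Sect. Comput. 18 (1999), 103--107.

\bibitem[Kov14]{Kov} A. Kov\'acs, \emph{Number system constructions with block diagonal bases}, RIMS K\^oky\^uroku Bessatsu B46 (2014), 205--213.

\bibitem[Kri82]{Kri} W. Krieger, \emph{On the subsystems of topological Markov chains}, Ergodic Theory Dynam. Systems 2 (1982), 195--202.

\bibitem[LW99]{LW} J. C. Lagarias and Y. Wang, \emph{Corrigendum/addendum: Haar bases for $L^2(\br^n)$ and algebraic number theory}, J. Number Theory 76 (1999), 330--336.

\bibitem[Leu26]{Leu} C. Leuridan, \emph{Linear toral endomorphisms, exactness, Bernoulliness and generators}, arXiv:2610.01642.

\bibitem[Mih13]{Mih} E. Mihailescu, \emph{Higher dimensional expanding maps and toral extensions}, Proc. Amer. Math. Soc. 141 (2013), 3467--3475.

\bibitem[Vin93]{Vin} A. Vince, \emph{Replicating tessellations}, SIAM J. Discrete Math. 6 (1993), 501--521.

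\end{thebibliography}
\end{document}
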